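\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\bC}{\mathbf C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\hK}{\widehat K}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\title[Minimal barriers and their generic regularity]{Minimal barriers of compact sets and their generic regularity}
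\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The mean-convex hull of a set is the least barrier for the minimal hypersurfaces with boundary in that set. Spadaro proved that the hull of a $C^{1,1}$ domain of $\R^n$ is a $C^{1,1}$ domain if $n\le7$. We show that, in every dimension, the boundary of the hull of an arbitrary compact set is a stable minimal hypersurface away from the set, with singularities of dimension at most $n-8$. For $n\ge8$ the hull of a smooth domain can be singular, and its boundary need not be locally area minimizing. Nevertheless, we prove that for $n\le11$ the hull of almost every tubular neighbourhood of any compact set is a $C^{1,1}$ domain.
\end{abstract}

\maketitle

\section{Introduction}

A set $\Theta\subset\R^n$ is a \emph{global barrier} if it contains every minimal hypersurface whose boundary lies in $\Theta$. Convex sets have this property, but mean-convex sets in general do not. Spadaro \cite{Sp1} introduced the \emph{mean-convex hull}
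\[
K^{mc}:=\bigcap\big\{\Theta\,:\,\Theta\supset K\text{ is a global barrier}\big\}
\]
and proved the following theorem. If $n\le 7$ and $\Omega$ is a compact domain with $C^{1,1}$ boundary, then $\Omega^{mc}$ is a compact mean-convex domain with $C^{1,1}$ boundary, and $\de\Omega^{mc}\setminus\Omega$ is minimal. In \cite{Sp2} he shows how to carry his method over to higher dimensions, where only partial regularity can hold (see \S~\ref{ss.example}). The hull has recently been used by Topping \cite{To} to prove a sharp diameter estimate for surfaces.

This leads to two questions. What remains true if nothing is assumed about the obstacle? And, for $n\ge8$, are singular hulls the rule or the exception? Our main result answers the first question in all dimensions and the second up to dimension $11$. We write $K_t:=\{\dist(\cdot,K)\le t\}$.

\begin{theorem}\label{t.main}
Let $n\ge3$ and let $K\subset\R^n$ be any nonempty compact set.
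\begin{itemize}
\item[(i)] $K^{mc}$ is compact, and $\de K^{mc}\setminus K$ is a stable minimal hypersurface of finite area. It is smoothly embedded outside a relatively closed set $\cS(K)$, which is empty if $n\le7$ and has Hausdorff dimension at most $n-8$ otherwise.
\item[(ii)] If $K$ is a union of closed balls of a fixed positive radius, then $\cS(K)$ is compact. Near every point of $\de K^{mc}\setminus\cS(K)$, the hull is a mean-convex domain with $C^{1,1}$ boundary.
\item[(iii)] If $n\le11$, then for almost every $t>0$ we have $\cS(K_t)=\emptyset$. Thus $(K_t)^{mc}$ is a mean-convex domain with $C^{1,1}$ boundary, and $\de(K_t)^{mc}\setminus K_t$ is a smooth minimal hypersurface. If $n\ge12$, then $\dim\cS(K_t)\le n-11-\delta$ for almost every $t>0$, where $\delta=\delta(n)\in(0,1)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c.generic}
For $n\le 11$, the full conclusion of Spadaro's theorem holds for a set of smooth compact domains $\Omega\subset\R^n$ which is open and dense in the $C^\infty$ topology.
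\end{corollary}

We add some comments.
\begin{enumerate}
\item For $C^{1,1}$ obstacles, (i) and (ii) should be credited to \cite{Sp1,Sp2}. The new points are the removal of this hypothesis in (i), its replacement by a one-sided condition in (ii), and above all (iii).
\item The bound $n-8$ in (i) is attained. For every $n\ge8$ there are smooth domains with a singular hull, so ``almost every'' cannot be dropped from (iii).
\item Statement (iii) has the same range as the generic regularity theorem for Plateau's problem. That theorem is due to Hardt and Simon \cite{HS} for $n=8$, to Chodosh, Mantoulidis and Schulze \cite{CMS} for $n=9,10$, and to the same authors with Wang \cite{CMSW} for $n=11$. It does not apply here, because the boundary of a hull may fail to minimize area in every neighbourhood of a point.
\item The proof shows that $K^{mc}$ is the $(n-1)$-convex hull $\hK$ of Harvey and Lawson \cite{HL}; for $n=3$ this identity is stated in a remark of \cite{DF}. So $\hK$ is always bounded, away from $K$, by a minimal hypersurface.
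\end{enumerate}

\subsection{Heuristics of the proof}
We do not use the mean curvature flow with obstacle of \cite{Sp1}. We start from $\hK$, which is easily seen to be a barrier, and minimize the perimeter among the sets containing a neighbourhood of $\hK$ and a larger neighbourhood of $K$. An analogue of the Cartan--Thullen theorem of complex analysis shows that the minimizer never touches the first of these obstacles. Hence $\de\hK\setminus K$ is a limit of stable minimal hypersurfaces.

For (iii) we prove generic regularity for families of disjoint hypersurfaces that are only stable (Theorem~\ref{t.family}). The strategy is that of \cite{CMS,CMSW}. Singular points of all the leaves gather near the spine of a cone, while the leaves move apart at small scales, as in Simon's decay estimate \cite{Si08}. In $\R^{11}$ the two effects balance exactly at cylinders over the quadratic cones of $\R^8$. There the Jacobi field describing the leaves either decays fast or confines the singular points to a hyperplane of the spine; this dichotomy comes from \cite{CMSW}. Without minimality one must also handle limits of higher multiplicity, and the cone over $S^1\times S^5$, which has a Hardt--Simon foliation on one side only. We measure distances with a weighted sup norm, which is insensitive to multiplicity. We then show that the deviation from this cone on its bad side is controlled by the deviation on its good side.

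\subsection{Overview}
Definitions, known results and examples are in \S~\ref{s.prelim}. The hull $\hK$ is studied in \S~\ref{s.psh}, and (i) and (ii) are proved in \S~\ref{s.least}. Families of stable hypersurfaces are treated in \S~\ref{s.family}, with one estimate postponed to Appendix~\ref{a.nc}. In \S~\ref{s.generic} we deduce (iii) and Corollary~\ref{c.generic}.

\subsection{Higher dimensions}
We do not know whether generic hulls are free of singularities for $n\ge12$. The same question for Plateau's problem is, to our knowledge, open; see \cite[Remark~1.8]{CMSW} for a difficulty that both share.

\section{Minimal hypersurfaces and barriers}\label{s.prelim}

All varifolds have dimension $n-1$. We refer to \cite{Si} for the monotonicity formula, the constancy theorem, Allard's theorem and the regularity of perimeter minimizers. For a $C^2$ function $g$ we set
\[
\cN(g):=|\nabla g|^2\Delta g-D^2g(\nabla g,\nabla g),
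\]
which equals $|\nabla g|^3\Div(\nabla g/|\nabla g|)$ where $\nabla g\neq0$. If $g$ depends only on $s=|x|$ and $t=|x'|$, where $(x,x')\in\R^{p+1}\times\R^{q+1}$, then
\begin{equation}\label{e.N}
\cN(g)=g_t^2g_{ss}-2g_sg_tg_{st}+g_s^2g_{tt}+(g_s^2+g_t^2)\Big(\frac{p\,g_s}{s}+\frac{q\,g_t}{t}\Big).
\end{equation}

\subsection{Stable hypersurfaces}
Let $M$ be a relatively closed subset of an open set $U\subset\R^n$. Let $\reg M$ be the set of points near which $M$ is a smooth embedded hypersurface, and let $\sing M:=M\setminus\reg M$. We write $M\in\cM_\Lambda(U)$ if:
\begin{itemize}
\item $\reg M$ is minimal and dense in $M$, and $\int|A|^2\varphi^2\le\int|\nabla\varphi|^2$ for all $\varphi\in C^1_c(\reg M)$, where $A$ is the second fundamental form;
\item $\sing M=\emptyset$ if $n\le7$, and $\dim\sing M\le n-8$ otherwise;
\item $\cH^{n-1}(M\cap B_r(z))\le\Lambda r^{n-1}$ for all balls.
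\end{itemize}
We omit $\Lambda$ when its value is irrelevant. By the usual cutoff argument, each component of $\reg M$ defines a stationary varifold in $U$. We use the following known results.

\begin{itemize}
\item[(F1)] \emph{Compactness} \cite{SS}. Let $M_j\in\cM_\Lambda(U_j)$, where the $U_j$ exhaust $U$. A subsequence converges locally in the Hausdorff sense to some $M\in\cM_\Lambda(U)$, possibly empty. It converges as varifolds to $M$ with a positive integer multiplicity that is locally constant on $\reg M$. Near each point of $\reg M$, for large $j$, $M_j$ consists of that number of disjoint graphs over $M$, which converge smoothly. We call them \emph{sheets}.
\item[(F2)] \emph{Maximum principle} \cite{Wh}. If the restriction of $g$ to the support of a stationary varifold has a local maximum at $z$, then $\cN(g)(z)\le0$.
\item[(F3)] \emph{Strong maximum principle} \cite{Il}, \cite[Theorem~19.1]{Wi}. If the supports of two stationary integral varifolds in $U$ meet in an $\cH^{n-2}$-null set, they are disjoint.
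\item[(F4)] \emph{First eigenvalue} \cite{Zhu}. Let $\bC\in\cM(\R^{m+1})$ be a cone other than a hyperplane. Let $\mu(\bC)$ be the supremum of $\int(|A|^2\psi^2-|\nabla\psi|^2)/\int\psi^2$ over the functions $\psi\ne0$ with compact support in the regular part of the link $\bC\cap\de B_1$. Then $\mu(\bC)\ge m-1$, with equality only if the link is a product of two round spheres.
\end{itemize}

If $\bC\in\cM(\R^n)$ is a cone, then $\reg\bC$ is two-sided, because $\R^n\setminus\sing\bC$ is simply connected. It is connected by (F3), because the closure of each component contains the origin. The constancy theorem then gives
\begin{equation}\label{e.irreducible}
\emptyset\ne M\in\cM(B_R),\quad M\subset\bC\quad\Longrightarrow\quad M=\bC\cap B_R .
\end{equation}

\subsection{Barriers}
A \emph{minimal hypersurface with boundary in} $\Theta$ is a bounded set $\Sigma$ which, for some compact $\Gamma\subset\Theta$, is the support of a stationary varifold in $\R^n\setminus\Gamma$. The choice of this large class is immaterial. We show in \S~\ref{s.least} that $K^{mc}$ does not change if only $\Sigma\in\cM(\R^n\setminus\Gamma)$ are allowed, and that smooth $\Sigma$ suffice when $\cS(K)=\emptyset$. As in \cite{Sp1}, slicing a bounded open set $F$ by hyperplanes shows that every barrier $\Theta$ satisfies
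\begin{equation}\label{e.fill}
\de F\subset\Theta\quad\Longrightarrow\quad F\subset\Theta .
\end{equation}

\subsection{Singular hulls}\label{ss.example}
Let $n\ge8$ and $q=n-3$. For $(x,x')\in\R^2\times\R^{n-2}$ put $u=q|x|^2$, $v=|x'|^2$ and $\Theta=\{u\le v\}$, so that $\de\Theta$ is a minimal cone. Consider $g=|x|(u-v)$, a subcalibration of the kind used in \cite{DP,Liu}. By \eqref{e.N},
\[
\cN(g)=\frac{|x|(u-v)}{u}\Big[(u-v)(27u-5v)+(q-5)(3u-v)^2\Big]>0\quad\text{outside }\Theta .
\]
By (F2), $g$ has no positive maximum on a minimal hypersurface, and so $\Theta$ is a global barrier. Let $K$ be compact with $\Theta\cap\de B_1\subset K\subset\Theta$. Then $K^{mc}$ contains $\de\Theta\cap B_1$, and \eqref{e.fill} gives
\[
K^{mc}\cap B_1=\Theta\cap B_1 .
\]
We may take for $K$ the smooth domain obtained by rounding off the corners of $\Theta\cap\{1/2\le|z|\le2\}$. Its hull is singular at the origin. For $n=8$ the singularity is the cone over $S^1\times S^5$, which is not area minimizing \cite{Sim}. The same argument applies to the product of the eight-dimensional $\Theta$ with $\R^{n-8}$, and gives compact sets with $\dim\cS(K)=n-8$.

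\section{The plurisubharmonic hull}\label{s.psh}

Let $\cP(U)$ be the set of $v\in C^\infty(U)$ such that $\tr_WD^2v\ge0$ for every hyperplane $W$. We call $v$ \emph{strict} at a point if all these traces are positive there. Following \cite{HL}, we set
\[
\hK:=\big\{z\,:\,v(z)\le\max\nolimits_Kv\ \text{ for all }v\in\cP(\R^n)\big\}.
\]
This set is compact. By continuity and translation invariance,
\begin{equation}\label{e.thick}
\bigcap_{t>0}\widehat{K_t}=\hK\qquad\text{and}\qquad(\hK)_t\subset\widehat{K_t}.
\end{equation}
The next lemma is standard; compare \cite[\S~4]{HL}.

\begin{lemma}\label{l.psh}
$\hK$ is a global barrier. Moreover, if $U\supset\hK$ is open and $v\in\cP(U)$, then $\max_{\hK}v=\max_Kv$.
\end{lemma}

\begin{proof}
Given $z\notin\hK$, choose $v_z\in\cP(\R^n)$ negative on $\hK$ and positive at $z$. Adding a small multiple of $|\cdot|^2$, we make it strict. Let $\chi$ be smooth and convex, with $\chi=0$ on $(-\infty,0]$ and $\chi'>0$ elsewhere. Then $\chi\circ v_z\in\cP(\R^n)$ vanishes near $\hK$ and is strict near $z$. Taking finite sums, for each compact $Z$ disjoint from $\hK$ we get $w\in\cP(\R^n)$ which vanishes near $\hK$ and is strict on $Z$.

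If $\Sigma$ has boundary in $\hK$, the first variation of its varifold along $\nabla w$ vanishes. Hence $\Sigma\cap Z=\emptyset$, which proves the first claim. For the second, let $\eta\in C_c^\infty(U)$ equal $1$ near $\hK$, and let $Z$ be the support of $\nabla\eta$. For large $C$, the function $\eta v+Cw$ belongs to $\cP(\R^n)$ and equals $v$ on $\hK$.
\end{proof}

We call a bounded open set $F$ \emph{weakly mean-convex} if $\cN(g)(y)\le0$ whenever $y\in\de F$, $g(y)=0$, and $\{g>0\}\subset F$ near $y$. The following is a version of Oka's lemma; for smooth domains see \cite[\S~3]{HL}.

\begin{lemma}\label{l.oka}
Let $F$ be weakly mean-convex and let $d=\dist(\cdot,\de F)$. On every open $U\Subset F$, the function $d^{-n}$ is a uniform limit of functions in $\cP(U)$. Consequently,
\begin{equation}\label{e.CT}
\hK\subset F\quad\Longrightarrow\quad\dist(\hK,\de F)=\dist(K,\de F).
\end{equation}
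\end{lemma}

\begin{proof}
The function $d^2-|\cdot|^2$ is concave. So at almost every $x\in F$ the function $d$ is twice differentiable, with $|\nabla d|=1$, $D^2d\,\nabla d=0$ and $D^2d\le I/d$. Let $y\in\de F$ be nearest to such an $x$. Let $\psi$ be the second order Taylor polynomial of $d$ at $x$, minus $\eps|\cdot-x|^2$. Since $\psi\le d$ near $x$, the function $g=\psi(\cdot+x-y)-d(x)$ satisfies $\{g>0\}\subset F$ near $y$. Thus $\cN(g)(y)\le0$, and letting $\eps\to0$ we get $\Delta d(x)\le0$.

Up to a positive factor, the Hessian of $d^{-n}$ at $x$ is $-D^2d+\frac{n+1}{d}\nabla d\otimes\nabla d$. One eigenvalue is $(n+1)/d$. The others are at least $-1/d$ and have nonnegative sum. Hence any $n-1$ eigenvalues have nonnegative sum. The singular part of the distributional Hessian is nonnegative, because $d^{-n}$ is locally semiconvex. So the mollifications of $d^{-n}$ belong to $\cP(U)$. Finally, \eqref{e.CT} follows from Lemma~\ref{l.psh}.
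\end{proof}

\section{Least barrier}\label{s.least}

In this section we prove Theorem~\ref{t.main} (i) and (ii).

\subsection{Step 1: approximation}
For $\eps>0$, let $F_\eps$ minimize the perimeter among the bounded sets containing
\[
\{\dist(\cdot,K)<2\eps\}\cup\{\dist(\cdot,\hK)<\eps\}.
\]
It exists because intersecting with a large ball does not increase the perimeter. It is a minimizing hull, that is, no bounded superset has smaller perimeter. Hence $\Per(F_\eps,B_r(z))\le n\omega_nr^{n-1}$ for all balls. By the density estimate for such sets \cite[Lemma~3.2]{Sp1}, we may take $F_\eps$ open, with
\begin{equation}\label{e.density}
|B_r(z)\setminus F_\eps|\ge c(n)\,r^n\qquad\text{for all }z\notin F_\eps,\ r>0 .
\end{equation}
In particular, $\de F_\eps$ is the support of the perimeter measure.

The set $F_\eps$ is weakly mean-convex. Indeed, let $g$ and $y$ violate the definition. After subtracting a small multiple of $|\cdot-y|^2$ from $g$, we find a small ball $B$ about $y$ and $\sigma>0$ with two properties: $X=\nabla g/|\nabla g|$ has positive divergence in $B$, and $D=(B\cap\{g>-\sigma\})\setminus F_\eps\Subset B$. By \eqref{e.density}, $|D|>0$. The divergence theorem gives $\Per(F_\eps\cup D)-\Per(F_\eps)\le-\int_D\Div X<0$, a contradiction.

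Now \eqref{e.CT} yields
\begin{equation}\label{e.notouch}
\dist(\hK,\de F_\eps)\ge2\eps .
\end{equation}
So $F_\eps$ minimizes the perimeter without constraint near each point of $\de F_\eps\setminus K_{2\eps}$. The minimizing hull property gives the stability inequality for $\varphi\ge0$, and hence for all $\varphi$. Therefore
\[
\de F_\eps\setminus K_{2\eps}\in\cM_{n\omega_n}(\R^n\setminus K_{2\eps}).
\]

\subsection{Step 2: proof of (i)}
By Lemma~\ref{l.psh} and \eqref{e.fill},
\begin{equation}\label{e.sandwich}
\hK\subset F_\eps\subset\widehat{K_{2\eps}} .
\end{equation}
Together with \eqref{e.thick}, this shows that $\de F_\eps\to\de\hK$ in the Hausdorff distance. By (F1),
\begin{equation}\label{e.inM}
\de\hK\setminus K\in\cM_{n\omega_n}(\R^n\setminus K).
\end{equation}
Hence every barrier containing $K$ contains $\de\hK$, and by \eqref{e.fill} it contains $\hK$. Since $\hK$ is itself a barrier, $K^{mc}=\hK$. This proves (i), with $\cS(K)=\sing(\de\hK\setminus K)$. The only test hypersurfaces used were $\de\hK\setminus K$ and pieces of hyperplanes.

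\subsection{Step 3: flat points}
From now on $K$ is a union of closed balls of radius $r_0$.

\begin{lemma}\label{l.flat}
There is $\gamma=\gamma(n)>0$ with the following property. Let $0\in\de F_\eps$ and $r\le\gamma r_0$. Assume that $\de F_\eps\cap B_{2r}\subset\{|z_n|\le\gamma r\}$, and that $F_\eps$ contains the part of $B_{2r}$ below this slab. Then in $B_{\gamma r}$ the set $F_\eps$ is the subgraph of a function with $C^{1,1/2}$ norm at most $C(n,r)$. Its weak mean curvature lies in $[0,n/r_0]$.
\end{lemma}

\begin{proof}
We bound the mean curvature as in \cite{BM}. Let $B=B_R(z_0)$ and let $F$ be a set of finite perimeter. The divergence theorem for $(z-z_0)/R$ on $B\setminus F$ gives $\Per(F\cup B)\le\Per(F)+\frac nR|B\setminus F|$. The set $D=\{\dist(\cdot,K)<2\eps\}$ is a countable union of balls of radius at least $r_0$. Adding them one at a time, we obtain
\[
\Per(F_\eps)\le\Per(F\cup D)\le\Per(F)+\frac n{r_0}|F_\eps\setminus F|
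\]
for every bounded $F\supset(\hK)_\eps$. By \eqref{e.notouch}, this applies to the image of $F_\eps$ under the flow of any vector field for a short time. So $\de F_\eps$ has generalized mean curvature bounded by $n/r_0$. The sign follows from the minimizing hull property.

Comparing $F_\eps$ with its union with the cylinder $B^{n-1}_r\times(-2\gamma r,2\gamma r)$, we get $\Per(F_\eps,B_r)\le(1+C\gamma)\,\omega_{n-1}r^{n-1}$. For small $\gamma$, Allard's theorem concludes the proof.
\end{proof}

\subsection{Step 4: contact points}
Along a sequence $\eps\to0$, the boundaries $\de F_\eps$ converge to an integral varifold with bounded mean curvature and support $\de\hK$. Let $z\in\de\hK\cap K$. Then $z$ lies on the boundary of a ball contained in $K$. So every tangent cone at $z$ lies in a half-space, and hence in its bounding hyperplane. Consequently there is $r>0$ such that, for all small $\eps$, Lemma~\ref{l.flat} applies at a point of $\de F_\eps$ close to $z$. By \eqref{e.sandwich}, near $z$ the set $\hK$ is the subgraph of a function $u\in C^{1,1/2}$ with bounded nonnegative mean curvature.

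We now argue as for the classical obstacle problem, using the elliptic estimates of \cite{GT}. We have $u\in W^{2,p}_{\rm loc}$ for all $p<\infty$, and $a_{il}(\nabla u)\de_{il}u\in L^\infty$, where $a_{il}$ are the coefficients of the minimal surface operator. This expression vanishes outside the closed set $Z=\{y:(y,u(y))\in K\}$.

For $y\in Z$, let $\ell_y$ be the affine function tangent to $u$ at $y$. The interior ball gives $u-\ell_y\ge-Cs^2$ in $B_s(y)$ for small $s$. The Harnack inequality for $u-\ell_y+Cs^2$ then gives $|u-\ell_y|\le C's^2$ in $B_{s/2}(y)$. This bounds $D^2u$ almost everywhere on $Z$. If $y'\notin Z$ and $y\in Z$ is nearest to it, the Schauder estimate for $u-\ell_y$ in $B_{|y-y'|}(y')$ bounds $D^2u(y')$. Thus $u\in C^{1,1}$. In particular, $\cS(K)$ does not accumulate at $K$, so it is compact.

\subsection{Step 5: proof of (ii)}
It remains to show that $\hK$ fills one side of each component $N$ of $\reg(\de\hK\setminus K)$. There are no compact stationary varifolds in $\R^n$, so $\overline N$ meets $K$. By Step 4, $\de F_\eps$ converges with multiplicity one on a part of $N$, and hence on all of $N$. Near a point of $N$, the set $F_\eps$ therefore occupies exactly one side of a single sheet. By \eqref{e.sandwich} the same holds for $\hK$. \qed

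\section{Families of stable hypersurfaces}\label{s.family}

In this section $n\ge8$. The following theorem extends to stable hypersurfaces the Euclidean case of \cite[Corollary~1.6]{CMSW}, which concerns minimizing boundaries.

\begin{theorem}\label{t.family}
There is $\delta=\delta(n,\Lambda)\in(0,1)$ with the following property. Let $I\subset\R$, and let $M_t\in\cM_\Lambda(U)$, $t\in I$, satisfy $\dist(M_s,M_t)\ge|s-t|$. Then
\[
\cH^\beta(\sing M_t)=0\quad\text{for a.e. }t\in I,\qquad\text{where }\beta:=\max\{n-11-\delta,0\}.
\]
\end{theorem}

\subsection{Conical points}
Let $\theta(z,r)=r^{1-n}\cH^{n-1}(M\cap B_r(z))$. We call $z\in\sing M$ \emph{$\delta$-conical at scale} $r$ if
\[
M\cap B_{r/\delta}(z)\in\cM_\Lambda(B_{r/\delta}(z))\qquad\text{and}\qquad\theta(z,r/\delta)-\theta(z,0^+)\le\delta .
\]
This property passes to smaller scales, and every singular point has it at some scale. Suppose that $0$ is $\delta_j$-conical for $M_j$ at scale $1$, with $\delta_j\to0$. By (F1) and the monotonicity formula, a subsequence converges to a cone $\bC\in\cM_\Lambda(\R^n)$ with $0\in\sing\bC$.

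The \emph{spine} of such a cone is the linear space $\{\xi:\bC+\xi=\bC\}$. It has dimension $k\le n-8$. We write $\bC=\bC_0\times\R^k$, denote by $y$ the variable in the spine, and by $\rho$ the distance from the spine. The Jacobi operator is $L=\Delta+|A|^2$, and $\nu$ is a unit normal on $\reg\bC$.

\begin{lemma}\label{l.split}
Let $M_j$ and $M_j'$ be equal or disjoint for each $j$. Let $0\in M_j$ and $z_j\in M_j'$ be $\delta_j$-conical at scale $1$, with $\delta_j\to0$. If $M_j\to\bC$ and $z_j\to\xi$, then $M_j'\to\bC$ and $\xi$ belongs to the spine of $\bC$.
\end{lemma}

\begin{proof}
Along a subsequence, $M_j'\to\bC'+\xi$ for some cone $\bC'$. Applying (F1) to $M_j\cup M_j'$ and rescaling, we get $\bC\cup(\bC'+\eps\xi)\in\cM_{2\Lambda}(\R^n)$ for every $\eps>0$. By (F1) this also holds for $\eps=0$. So $\bC'=\bC$ by \eqref{e.irreducible}.

Near a point of $\reg\bC$, for small $\eps$, both $\bC$ and $\bC+\eps\xi$ are analytic graphs. Their difference cannot change sign. Otherwise its zero set would have dimension at least $n-2$ and would consist of singular points of the union. Letting $\eps\to0$, we see that the Jacobi field $\xi\cdot\nu$ locally does not change sign. By the strong maximum principle, it vanishes either everywhere or nowhere on $\reg\bC$.

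In the second case, $|\xi\cdot\nu|$ is a positive solution of $\Delta\psi+|A|^2\psi=0$ on the regular part of the link. Then $\mu(\bC)\le0$, contrary to (F4). So $\xi$ is tangent to $\reg\bC$. Stationarity now gives $\int_\bC\de_\xi\varphi=0$ for all $\varphi\in C_c^1(\R^n)$, and hence $\bC+\xi=\bC$.
\end{proof}

\subsection{Separation of the leaves}
The next estimate is known for minimizers \cite{Si08,CMS}. In place of the Harnack inequality on minimizing boundaries, we use Lemma~\ref{l.oka}.

\begin{lemma}\label{l.sep}
Let $\bC=\bC_0\times\R^k$ be as above and let $m=n-1-k$. Assume that
\begin{equation}\label{e.a}
0<a<(m-2)/2\qquad\text{and}\qquad a(m-2-a)<\mu(\bC_0).
\end{equation}
There is $c=c(\bC,a,\Lambda)>0$ such that, if $M_j,M_j'\in\cM_\Lambda(B_4)$ are disjoint and both converge to $\bC$, then
\[
\liminf_{j\to\infty}\frac{\dist(M_j\cap B_\lambda,M_j')}{\dist(M_j\cap B_1,M_j')}\ge c\,\lambda^{-a}\qquad\text{for all }\lambda\in(0,1].
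\]
\end{lemma}

\begin{proof}
We may pass to subsequences. Put $\phi_j=\dist(\cdot,M_j')/\dist(M_j\cap B_1,M_j')$. Apply the Harnack inequality to the differences between the sheets of $M_j$ and those of $M_j'$. It shows that the minimum of $\phi_j$ over the sheets of $M_j$ converges locally uniformly on $\reg\bC\cap B_1$ to some $\phi\ge1$. Either $\phi\equiv\infty$, or $\phi$ is locally the minimum of finitely many positive Jacobi fields.

Fix $\eta>0$. Let $D$ be a smooth connected domain compactly contained in the regular part of the link of $\bC_0$. Let $\psi>0$ be its first Dirichlet eigenfunction, so that $\Delta\psi+|A|^2\psi=\mu_D\psi$. We take $D$ so large that $\mu_D>a(m-2-a)$, and that the region of $\bC\cap B_1$ lying over $D$ contains a compact set $Z$ with $\cH^{n-1}(\bC\cap B_1\setminus Z)<\eta$. For $\sigma>0$ set
\[
h=\rho^{-a}\psi,\qquad w=n\rho^2-|y|^2+\tfrac14+\sigma\log\rho .
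\]
We have $Lh\ge0$. So, on $\{hw>0\}$,
\[
L(hw)\ge h\Big(w_{\rho\rho}+\frac{m-1-2a}\rho\,w_\rho+\Delta_yw\Big)>0 .
\]
Thus $hw/\phi$ has no positive interior maximum. The set $\{hw>0\}\cap B_{3/4}$ has compact closure in $\reg\bC$. On $\de B_{3/4}\cap\{w>0\}$ we have $\rho\ge c(n)$. Hence $hw\le C\phi$ in $B_{3/4}$, with $C$ independent of $\sigma$. Letting $\sigma\to0$, we find
\begin{equation}\label{e.growth}
\phi\ge c_\eta\lambda^{-a}\quad\text{on }2\lambda Z,\qquad\text{for }\lambda\le1/8 .
\end{equation}

By (F2), the set $B_3\setminus M_j'$ is weakly mean-convex. So, for large $j$, Lemma~\ref{l.oka} shows that on $M_j\cap B_2$ the function $\phi_j^{-n}$ is a uniform limit of functions of class $\cP$. These are subharmonic on stationary varifolds and obey the mean value inequality. Let $\kappa(\lambda)=\limsup_j\sup_{M_j\cap B_\lambda}\phi_j^{-n}\le1$. For $\lambda\le1/8$, using \eqref{e.growth} and the varifold convergence,
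\[
\kappa(\lambda)\le C\lambda^{1-n}\limsup_{j\to\infty}\int_{M_j\cap B_{2\lambda}}\phi_j^{-n}\le C_\eta\lambda^{an}+C(n,\Lambda)\,\eta\,\kappa(2\lambda).
\]
Choose $\eta$ with $C(n,\Lambda)\eta\le2^{-an-1}$. Iteration gives $\kappa(\lambda)\le C\lambda^{an}$, which is the claim.
\end{proof}

Let $\cQ$ be the set of all rotations of the cylinders
\begin{equation}\label{e.Q}
\big\{(x,x',y)\in\R^{p+1}\times\R^{q+1}\times\R^{n-8}\,:\,q|x|^2=p|x'|^2\big\},
\end{equation}
where $p,q\ge1$ and $p+q=6$. By (F4), condition \eqref{e.a} holds
\begin{equation}\label{e.cases}
\begin{cases}
\text{for some }a>1&\text{if }k\le n-9,\\
\text{for some }a>2&\text{if }k=n-8\text{ and }\bC\notin\cQ,\\
\text{for }a=15/8&\text{if }\bC\in\cQ .
\end{cases}
\end{equation}

\subsection{Quadratic cylinders}
Let $Q\in\cQ$. A Jacobi field $v$ on $\reg Q\cap B_R$ is \emph{tame} if $\|v\|_R:=\sup_{B_R}\rho^2|v|<\infty$. We recall the linear theory of \cite{Si21,Sz}, as presented in \cite[\S~2]{ES}. It uses only the strict stability of the cone in $\R^8$, which holds for all $p+q=6$.

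A tame field is an $L^2$-orthogonal sum of terms $\rho^{\gamma}\psi\,h(\rho,y)$. Here $\psi$ is an eigenfunction of $-\Delta$ on the link $S^p(\sqrt{p/6})\times S^q(\sqrt{q/6})$, with eigenvalue $\sigma$; the exponent is $\gamma=-\frac52+(\frac14+\sigma)^{1/2}$; and $h$ is a homogeneous polynomial, even in $\rho$. Moreover, $\|v\|_{1/2}\le C\|v\|_{L^2(Q\cap B_1)}\le C'\|v\|_1$.

The first eigenvalues are $0,6,12$. They give $\gamma=-2,0,1$, and correspond to the constants, the translations and the rotations of $\R^8$. All other eigenvalues are at least $72/5$, and give $\gamma>5/4$. We record the consequences.

\begin{itemize}
\item[(J1)] The homogeneous parts $v_l$ of $v$ have degree $l\in\{-2,-1,0,1\}$ or $l>5/4$. For $s\le R$,
\[
\|v_l\|_s\le C_l\Big(\frac sR\Big)^{l+2}\|v\|_R,\qquad\Big\|v-\sum_{l\le1}v_l\Big\|_s\le C\Big(\frac sR\Big)^{13/4}\|v\|_R .
\]
\item[(J2)] The average of $\rho^2v$ over the link is a function of $(\rho,y)$. It is bounded and harmonic if $\rho$ is read as the radial variable of $\R^3$. Let $f_v(y)$ be its value at $\rho=0$. There is a skew-symmetric matrix $J$ with $\|v_1-Jz\cdot\nu\|_s\le C|D^3f_v(0)|\,s^3$.
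\item[(J3)] If $v\ge0$ is tame in $B_4$, then $\|v\|_3+\|f_v\|_{C^2(B_3)}\le Cf_v(y)$ for every $|y|\le3$.
\end{itemize}
For (J2), note that the terms of degree one with $\gamma=0,1$ are rotations, while the term with $\gamma=-2$ is determined by the cubic $h(0,y)$. For (J3), use the Harnack inequality for the harmonic function in (J2), and then the Harnack inequality for $v$ on each link.

We measure the deviation from $Q$ by the function
\[
T_Q(z):=\rho(z)^2\dist(z,Q)\le|z|^3 ,
\]
which is locally Lipschitz and homogeneous of degree $3$. Suppose that $M_j\in\cM_\Lambda(B_R)$ converge to $Q$ and that $\sup_{M_j}T_Q=O(\eps_j)$, where $0<\eps_j\to0$. Over compact subsets of $\reg Q$, the sheets of $M_j$ are ordered normal graphs. Divided by $\eps_j$, their graph functions converge along a subsequence to finitely many tame Jacobi fields. We call these the \emph{limit fields}.

\begin{proposition}\label{p.nc}
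In this situation, suppose that all limit fields satisfy $\|v\|_r\le\omega$, where $r\le R$. Then, for every $r'<r$,
\[
\limsup_{j\to\infty}\ \eps_j^{-1}\sup_{M_j\cap B_{r'}}T_Q\le C(n,\Lambda)\,\omega .
\]
\end{proposition}

For the two minimizing cones this is the non-concentration estimate of \cite{Sz,ES}. A proof that includes the cone over $S^1\times S^5$ is given in Appendix~\ref{a.nc}.

\begin{lemma}\label{l.decay}
There are $\delta_0,C>0$, depending on $n$ and $\Lambda$, with the following property. If $0$ is $\delta_0$-conical for $M$ at scale $1$ and $Q\in\cQ$, then
\[
T_Q(z)\le C|z|^{5/2}\sup_{M\cap B_1}T_Q\qquad\text{for all }z\in M\cap B_1 .
\]
\end{lemma}

\begin{proof}
Otherwise there are $\delta_j\to0$, hypersurfaces $M_j$ and, after rotations, a fixed $Q$, such that $h_j(s)=s^{-5/2}\sup_{M_j\cap B_s}T_Q$ satisfies $\sup_{(0,1]}h_j>j\,h_j(1)$. Since $h_j\le1$, we can choose $s_j$ with $h_j(s_j)\ge\frac12\sup_{(0,1]}h_j$. Since $h_j(s)\le s^{-5/2}h_j(1)$, we have $s_j\to0$. Put $M_j'=s_j^{-1}M_j$ and $\eps_j=\sup_{M_j'\cap B_1}T_Q\in(0,1]$. Then
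\[
T_Q(z)\le2\eps_j|z|^{5/2}\qquad\text{on }M_j'\cap B_{1/s_j}.
\]
A subsequence of $M_j'$ converges to a cone. By homogeneity $T_Q$ vanishes on this cone, which is therefore $Q$. In particular $\eps_j\to0$. The limit fields are defined on all of $\reg Q$ and satisfy $\|v\|_R\le2R^{5/2}$ for every $R>0$. The degree $1/2$ does not occur in (J1), so they vanish. Proposition~\ref{p.nc} now gives $\eps_j=o(\eps_j)$, a contradiction.
\end{proof}

\subsection{The covering argument}
Let $(M_t)$ be as in Theorem~\ref{t.family}, and set $\tau(z)=t$ for $z\in M_t$. A \emph{$\delta$-cluster} is a triple $X=(S,z_0,r)$ such that $z_0\in S\subset B_r(z_0)$ and every point of $S$ is $\delta$-conical at scale $r$ for its own leaf. We define
\begin{align*}
G(X)&:=\sup\Big\{\frac{|s-t|}{\dist(M_t\cap B_{2r}(z_0),M_s)}\,:\,s,t\in\tau(S),\ s\ne t\Big\},\\
E(X)&:=\min_{Q\in\cQ}\ \sup\big\{r^{-3}\,T_Q(z-z_0)\,:\,z\in M_t\cap B_{4r}(z_0),\ t\in\tau(S)\big\},
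\end{align*}
with $G(X)=0$ if $\tau(S)$ is a single point. Then $G\le1$ and $E\le64$. Moreover,
\begin{equation}\label{e.diam}
\diam\tau(S)\le C(n,\Lambda)\,r\,G(X)E(X).
\end{equation}
Indeed, the distances in the definition of $G$ are at most $2r$, so we may assume that $E(X)$ is small. By (F1) and \eqref{e.irreducible}, each leaf through $S$ then has a sheet over a fixed compact piece of $z_0+r(\reg Q\cap B_1)$. These sheets have height at most $CrE(X)$, and \eqref{e.diam} follows.

With $\beta$ as in Theorem~\ref{t.family}, put $\Phi(X):=r^{\beta+1}G(X)E(X)$.

\begin{proposition}\label{p.cover}
There is $\delta=\delta(n,\Lambda)\in(0,1)$ with the following property. For every $\delta$-cluster $X=(S,z_0,r)$ there are finitely many $\delta$-clusters $X_i=(S_i,z_i,r_i)$ with
\[
S=\bigcup\nolimits_iS_i,\qquad r_i\le r/2,\qquad\sum\nolimits_i\Phi(X_i)\le\tfrac12\Phi(X).
\]
\end{proposition}

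\begin{proof}
Suppose that the statement fails for $\delta_j$-clusters $X_j$, possibly of different families, with $\delta_j\to0$. After translating and rescaling, $X_j=(S_j,0,1)$. We have $\Phi(X_j)>0$, since otherwise $\tau(S_j)$ is a single point and any covering works.

By Lemma~\ref{l.split}, along a subsequence all the leaves through $S_j$ converge to the same cone $\bC$. Also, $S_j$ converges in the Hausdorff distance to a compact subset $S_\infty\subset\overline B_1$ of the spine $\R^k$.

Let $\lambda\in(0,1/10)$. Constants below do not depend on $\lambda$. Take a maximal $\lambda/2$-separated set $\{\xi_i\}\subset S_\infty$; it has at most $C\lambda^{-k}$ points. Choose $z_{j,i}\in S_j$ with $z_{j,i}\to\xi_i$. For large $j$, the clusters
\[
X_{j,i}=\big(S_j\cap B_\lambda(z_{j,i}),\,z_{j,i},\,\lambda\big)
\]
cover $S_j$. Apply Lemma~\ref{l.sep}, centred at $z_{j,i}$, to arbitrary pairs of leaves. With $a$ as in \eqref{e.cases}, it gives
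\[
\limsup_{j\to\infty}\,G(X_{j,i})/G(X_j)\le C\lambda^a .
\]
We claim that
\begin{equation}\label{e.claim}
\limsup_{j\to\infty}\sum_i\frac{E(X_{j,i})}{E(X_j)}\le
\begin{cases}C\lambda^{-k}&\text{if }\bC\notin\cQ,\\ C\lambda^{1/4-k}&\text{if }\bC\in\cQ.\end{cases}
\end{equation}
Granting this, the upper limit of $\sum_i\Phi(X_{j,i})/\Phi(X_j)$ is at most $C\lambda^{a-1}$, $C\lambda^{a-2}$ or $C\lambda^{1/8}$ in the three cases of \eqref{e.cases}. For small $\lambda$ this is a contradiction.

If $\bC\notin\cQ$, both $E(X_j)$ and $E(X_{j,i})$ converge to $\min_{Q}\sup_{\bC\cap B_4}T_Q$. This number is positive by \eqref{e.irreducible}, and \eqref{e.claim} follows. Assume now that $\bC\in\cQ$, so that $\eps_j:=E(X_j)\to0$. After small rotations, the minimum defining $E(X_j)$ is attained at $Q=\bC$. Let $\pi$ be the projection onto the factor $\R^8$.

\smallskip
\emph{Step 1: limit fields at the points of $S_\infty$.}
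Let $z_j\in S_j$. Pass to a subsequence such that $z_j\to\xi$ and such that a sheet of the leaf through $z_j$, divided by $\eps_j$, converges to $v$. Then $\|v\|_4\le1$. Put $\eps_j'=\eps_j+|\pi z_j|$. We may assume that $\eps_j/\eps_j'\to c$ and $\pi z_j/\eps_j'\to b'$, with $c+|b'|=1$. On $(M_{\tau(z_j)}-z_j)\cap B_1$ we have $T_Q\le C\eps_j'$. Lemma~\ref{l.decay} gives in the limit
\begin{equation}\label{e.52}
\|c\,v(\xi+\cdot)-b'\cdot\nu\|_s\le Cs^{5/2}\qquad\text{for }s\le1 .
\end{equation}
Hence $|b'|s^2\le C(c+s^{5/2})$. Taking $s$ small, we get $c\ge1/C$. So $\pi z_j/\eps_j$ converges to some $b$ with $|b|\le C$. We call $(\xi,b,v)$ a \emph{limit triple}.

By \eqref{e.52} and (J1), the field $v(\xi+\cdot)-b\cdot\nu$ has no terms of degree less than one. Thus $f_v$, $Df_v$ and $D^2f_v$ vanish at $\xi$. Let $\kappa=|D^3f_v(\xi)|\le C$. By (J1) and (J2), there is a skew-symmetric $J$ with
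\begin{equation}\label{e.taylor}
\|v(\xi+z)-(b+Jz)\cdot\nu\|_s\le C(\kappa s^3+s^{13/4})\qquad\text{for }s\le1 .
\end{equation}

Every sequence of subsets of a separable metric space has a subsequence converging in the sense of Kuratowski. So we may assume that each limit triple arises along the whole sequence. Two sheets, of the same leaf or of different leaves, never cross. Hence, for any two limit triples $(\xi,b,v)$ and $(\tilde\xi,\tilde b,\tilde v)$, the difference $v-\tilde v$ has a sign. Since $f_{\tilde v}(\tilde\xi)=0$, (J3) and Taylor's formula give
\begin{equation}\label{e.two}
\|v-\tilde v\|_3+\|f_v-f_{\tilde v}\|_{C^2(B_3)}\le C|f_v(\tilde\xi)|\le C\big(\kappa|\xi-\tilde\xi|^3+|\xi-\tilde\xi|^4\big).
\end{equation}
In particular $v$, and hence $\kappa=\kappa(\xi)$, is determined by $\xi$.

\smallskip
\emph{Step 2: the excess of the small clusters.}
We choose the centres $z_{j,i}$ so that they realize a limit triple $(\xi_i,b,v)$. Let $J$ be as in \eqref{e.taylor}. Let $M_{t_j}$ be any leaves through $S_j\cap B_\lambda(z_{j,i})$. On $e^{-\eps_jJ}(M_{t_j}-z_{j,i})\cap B_1$ we have $T_Q=O(\eps_j)$. The limit fields of these hypersurfaces have the form
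\[
\tilde v(\xi_i+z)-(b+Jz)\cdot\nu ,
\]
where $(\tilde\xi,\tilde b,\tilde v)$ is a limit triple with $|\tilde\xi-\xi_i|\le\lambda$. By \eqref{e.taylor} and \eqref{e.two}, their norm $\|\cdot\|_{5\lambda}$ is at most $C\lambda^3(\kappa(\xi_i)+\lambda^{1/4})$. Proposition~\ref{p.nc} yields
\begin{equation}\label{e.child}
\limsup_{j\to\infty}\,E(X_{j,i})/\eps_j\le C\big(\kappa(\xi_i)+\lambda^{1/4}\big).
\end{equation}

\smallskip
\emph{Step 3: counting.}
Since $D^2f_{\tilde v}(\tilde\xi)=0$, \eqref{e.two} gives $|D^2f_v(\tilde\xi)|\le C|\tilde\xi-\xi|^3$. Expanding $D^2f_v$ at $\xi$, we get
\[
\big|D^3f_v(\xi)[\tilde\xi-\xi,\cdot,\cdot]\big|\le C|\tilde\xi-\xi|^2\qquad\text{for all }\tilde\xi\in S_\infty .
\]
If $\kappa(\xi)\ge\lambda^{1/4}$, it follows that $S_\infty\cap B_{\sqrt\lambda}(\xi)$ lies within $C\lambda^{3/4}$ of a hyperplane of $\R^k$. This set then contains at most $C\lambda^{1/4-k/2}$ of the points $\xi_i$. The set $\{\kappa\ge\lambda^{1/4}\}$ is covered by $C\lambda^{-k/2}$ such balls. Therefore $\sum_i\kappa(\xi_i)\le C\lambda^{1/4-k}$, and \eqref{e.claim} follows from \eqref{e.child}.
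\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.family}]
Fix $\delta$ as in Proposition~\ref{p.cover}. The set $\bigcup_t\sing M_t$ is covered by countably many $\delta$-clusters. Let $X=(S,z_0,r)$ be one of them. Applying the proposition $N$ times, we cover $S$ by clusters $X_i=(S_i,z_i,r_i)$ with $\sum_i\Phi(X_i)\le2^{-N}\Phi(X)$. Let $I_i$ be the least closed interval containing $\tau(S_i)$, and let $g_N=\sum_ir_i^\beta\chi_{I_i}$. By \eqref{e.diam}, $\int g_N\,dt\le C2^{-N}$. So $g_N(t)\to0$ for almost every $t$. The sets $S_i$ with $t\in I_i$ cover $S\cap M_t$, and hence $\cH^\beta(S\cap M_t)=0$ for these $t$.
\end{proof}

\section{Generic obstacles}\label{s.generic}

\begin{proof}[Proof of Theorem~\ref{t.main} (iii)]
Each $K_t$ is a union of closed balls of radius $t$, so (ii) applies to it. We may assume $n\ge8$. Fix a rational $t_0>0$ and put $U=\R^n\setminus K_{t_0}$. For $0<t<t_0$, let $M_t=U\cap\de(K_t)^{mc}$. By \eqref{e.inM}, $M_t\in\cM_{n\omega_n}(U)$. By \eqref{e.thick}, for $s<t$ the hull $(K_t)^{mc}$ contains the $(t-s)$-neighbourhood of $(K_s)^{mc}$. Hence $\dist(M_s,M_t)\ge t-s$, and Theorem~\ref{t.family} applies. Every point of $\cS(K_t)$ lies outside $K_{t_0}$ for some rational $t_0>t$. So $\cH^\beta(\cS(K_t))=0$ for almost every $t$. For $n\le11$ we have $\beta=0$, and this means that $\cS(K_t)$ is empty.
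\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.generic}]
Let $\Omega$ be a smooth compact domain. Then $\Omega_t\to\Omega$ smoothly as $t\to0$. There are arbitrarily small $t$ such that $\cS(\Omega_t)=\emptyset$ and such that the monotone function $s\mapsto|(\Omega_s)^{mc}|$ is continuous at $t$. Fix such a $t$ and put $\Theta=(\Omega_t)^{mc}$. It suffices to show that if $\Omega^j\to\Omega_t$ smoothly, then $\cS(\Omega^j)=\emptyset$ for large $j$.

The $\Omega^j$ are unions of balls of a common radius. Let $F^j_\eps$ be the sets of \S~\ref{s.least} associated with $\Omega^j$. Given $\sigma>0$, for large $j$ and small $\eps$ they lie between $(\Omega_{t-\sigma})^{mc}$ and $(\Omega_{t+\sigma})^{mc}$. So, as $j\to\infty$ and $\eps\to0$, they converge to $\Theta$ in measure and eventually lie in any neighbourhood of $\Theta$. By \eqref{e.density}, they eventually contain any compact subset of the interior of $\Theta$.

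Since $\de\Theta$ is $C^{1,1}$, Lemma~\ref{l.flat} applies with a fixed radius at every point of $\de F^j_\eps$. Letting $\eps\to0$, we find that $\de(\Omega^j)^{mc}$ is of class $C^{1,1/2}$ for large $j$. Its minimal part is then smooth.
\end{proof}

\appendix

\section{Non-concentration near quadratic cylinders}\label{a.nc}

Here we prove Proposition~\ref{p.nc}. Let $Q$ be as in \eqref{e.Q}, and set $s=|x|$ and $P=q|x|^2-p|x'|^2$. On $\{P>0\}$, $s$ is comparable to $\rho$ and $sP$ is comparable to $T_Q$, with absolute constants. By exchanging $x$ and $x'$, it is enough to treat the side $\{P>0\}$ for $q=1,\dots,5$. The side without a Hardt--Simon foliation is the one with $q=1$.

For a function $\psi=\psi(s)$, formula \eqref{e.N} gives, at the points where $P=\psi$,
\begin{equation}\label{e.psi}
\begin{split}
p^{-1}\cN(P-\psi)={}&-4q\big(s^2\psi''+4s\psi'+2\psi\big)\\
&+4\psi\psi''+(4q-2)(\psi')^2+\frac{4p\,\psi\psi'}s-\frac{(\psi')^3}s .
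\end{split}
\end{equation}

\begin{lemma}\label{l.barrier}
There is an absolute constant $\eta>0$ such that for every $L_0>0$ there are $L_1,\sigma_1>0$, with $L_1\sigma_1^2\le\frac12$, having the following property. For $\eps>0$ and $h\ge1$, set $\alpha=\eps(h+L_0|y|^2)$ and
\[
\psi=\psi_1+\psi_2-\psi_3,\qquad\psi_1=\alpha s^{-1},\quad\psi_2=8\alpha^{7/6}s^{-3/2},\quad\psi_3=L_1\alpha s .
\]
Then $\cN(P-\psi)>0$ at every point where $P=\psi$ and $0<s\le\sigma_1$, provided that $q\ge2$ or $P\le\eta s^2$.
\end{lemma}

\begin{proof}
Let $\sigma_1\le1$ and $\Psi=\psi_1+\psi_2$. At such a point $\psi_3\le L_1\sigma_1^2\psi_1\le\psi_1/2$, so $\Psi\le2P\le2qs^2$. Also
\begin{equation}\label{e.absorb}
\frac{\psi_1^2}{s^2}=\frac18\Big(\frac{\psi_1}{s^2}\Big)^{5/6}\psi_2\le\frac q4\,\psi_2,\qquad\frac{\Psi^2}{s^2}\le C\Big(\frac P{s^2}\Big)^{5/6}\psi_2 .
\end{equation}
First freeze $y$ and use \eqref{e.psi}. The linear part equals $q\psi_2+24q\psi_3$. The cubic term is positive, because $\psi'<0$. The quadratic terms not involving $\psi_3$ add up to
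\[
s^{-2}\big[(8q-18)\psi_1^2+(22q-43)\psi_1\psi_2+(15q-\tfrac{51}2)\psi_2^2\big].
\]
By \eqref{e.absorb}, this is at least $-\frac q2\psi_2$ if $q\ge2$, and also if $P\le\eta s^2$ with $\eta$ small. The quadratic terms involving $\psi_3$ are bounded by $C\psi_3\Psi/s^2\le CL_1\sigma_1^2\psi_2$.

It remains to bound the terms of $\cN(P-\psi)$ that contain derivatives in $y$. We have $|\nabla_y\psi|+|D^2_y\psi|+s|\de_s\nabla_y\psi|\le C(n,L_0)\Psi$. The first and second derivatives of $P-\psi$ in $(x,x')$ are $O(s)$ and $O(1)$ respectively. So these terms are bounded by $C_1s^2\Psi$, with $C_1=C_1(n,L_0)$. Altogether,
\[
p^{-1}\cN(P-\psi)\ge\big(\tfrac12-CL_1\sigma_1^2-C_1\sigma_1^2\big)\psi_2+(24L_1-C_1)s^2\psi_1 .
\]
Take $L_1=C_1$ and then $\sigma_1$ small.
\end{proof}

The next lemma replaces the missing barrier when $q=1$.

\begin{lemma}\label{l.liouville}
Let $(p,q)=(5,1)$. If $M\in\cM(\R^n)$ lies in $\{P\ge0\}$, then $M\subset Q$.
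\end{lemma}

\begin{proof}
Suppose that a component $N$ of $\reg M$ meets $\{P>0\}$. By the classical strong maximum principle and analyticity, $N$ does not meet $\reg Q$. So $\overline N\cap Q\subset\sing M\cup\sing Q$, and (F3) gives $\overline N\subset\{P>0\}$.

For small $\eps>0$, consider $\psi=s^{-2}-\eps(s^{-3/2}+s^{-3})$. Let $s_0$ be the solution of $\psi=s^2$ near $1$, and let $s_1$ be the first zero of $\psi$ after $s_0$. We claim that the right-hand side $W(s)$ of \eqref{e.psi} is negative on $[s_0,s_1]$. On this interval $\eps s^{-3/2}\le s^{-2}$, and so
\[
W(s)=-8s^{-6}(1-s^{-4})-\eps s^{-3/2}+O(\eps s^{-3}).
\]
For small $\eps$, this is negative outside any fixed neighbourhood of $1$. Near $1$ the function $W$ is decreasing, since $W'(1)=-32$ when $\eps=0$. Finally, with $\ell=-\psi'(s_0)/s_0$, formula \eqref{e.psi} gives $W(s_0)=s_0^2(\ell+2)^2(\ell-2)$. This is negative, because
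\[
s_0^3(2-\ell)=(s^2\psi)'(s_0)=\eps\big(s_0^{-2}-\tfrac12s_0^{-1/2}\big)>0 .
\]
The claim follows.

Let $D=\{P\ge0,\ s\le s_0\}\cup\{0\le P\le\psi,\ s_0\le s\le s_1\}\subset\R^8$. Its boundary relative to $\{P\ge0\}$ is a compact hypersurface, on which $g=P-\psi$ vanishes and $\cN(g)<0$. For small $\sigma>0$, set $\zeta(y)=1-\sigma^2|y|^2$ and
\[
D^*=\big\{(\zeta(y)z',y)\,:\,z'\in D,\ |y|\le1/\sigma\big\}.
\]
This is a compact neighbourhood of $0$ in $\{P\ge0\}$. Near a point of $\de D^*\cap\{P>0\}$ it is given by $g^*\le0$, where $g^*(z',y)=g(z'/\zeta(y))$. After a dilation that makes $\zeta$ equal to $1$ at this point, the first two derivatives of $\zeta$ are $O(\sigma)$. Hence $\cN(g^*)<0$ on $\de D^*\cap\{P>0\}$ if $\sigma$ is small.

There is a least $\lambda>0$ such that $\lambda D^*$ meets $\overline N$. At a contact point, $-g^*(\cdot/\lambda)$ has a local maximum on $\overline N$. This contradicts (F2).
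\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.nc}]
It suffices to treat $\omega>0$. Replacing $\eps_j$ by $\omega\eps_j$, we may assume $\omega=1$. We must show that each point of $Q\cap B_r$ has a neighbourhood in which $T_Q\le C(n,\Lambda)\eps_j$ on $M_j$ for large $j$. At regular points this follows from the convergence of the sheets. So consider a point of the spine, and translate it to the origin.

Choose $\sigma_0>0$ such that $\overline B_{2\sigma_0}$ lies in the ball where the limit fields are bounded by $\rho^{-2}$. Since $sP\le O(\eps_j)$ on $M_j$, there is $L_0$ with $sP<\frac12L_0\sigma_0^2\eps_j$ on $M_j$. Take $\sigma_1$ and $\psi$ from Lemma~\ref{l.barrier}, with $\eps=\eps_j$. We may assume $\sigma_1\le\sigma_0/3$. On the compact set
\[
Z=\{P\ge0,\ s\le\sigma_1,\ |y|\le\sigma_0\}
\]
we have $\psi\ge\alpha/(2s)$, with $\psi=+\infty$ where $s=0$. For large $j$, the convergence of the sheets gives $sP\le C\eps_j$ on $M_j\cap Z\cap\{s=\sigma_1\}$, with an absolute constant $C$. Fix $h_0>\max\{2C,1\}$. Then $P<\psi$ on $M_j\cap\de Z$ for every $h\ge h_0$. For large $h$, also $P<\psi$ on all of $M_j\cap Z$.

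We claim that $P<\psi$ on $M_j\cap Z$ for $h=h_0$ and large $j$. The claim implies $sP\le\min\{5s^3,\ \alpha+8\alpha^{7/6}s^{-1/2}\}\le9\alpha$. Where $L_0|y|^2\le1$, this is the desired bound.

If the claim fails, then for some $h\ge h_0$ the function $P-\psi$ has the maximum value $0$ on $M_j\cap Z$, attained at an interior point $z_j$ of $Z$. For $q\ge2$, this contradicts (F2) and Lemma~\ref{l.barrier}.

Let $q=1$, and suppose that the claim fails for infinitely many $j$. The opposite side of $Q$ corresponds to $q=5$ and is already settled. So $T_Q\le C_2\eps_j$ on $M_j\cap\{P\le0\}\cap B_{2\sigma_0}$, with $C_2$ absolute. By (F2) and Lemma~\ref{l.barrier}, at $z_j$ we have $P>\eta s^2$. Writing $s_j=s(z_j)$, we obtain
\[
\eta s_j^3\le s_jP(z_j)=O(\eps_j),\qquad\tfrac12h_0\eps_j\le s_jP(z_j)\le s_j^3 .
\]
In particular $s_j\to0$. Dilate $M_j$ by $1/s_j$ about the projection of $z_j$ onto the spine. By (F1), we get in the limit some $M\in\cM_\Lambda(\R^n)$ which meets $\{s=1,\ y=0,\ P\ge\eta\}$ and satisfies $T_Q\le2C_2/h_0$ on $M\cap\{P\le0\}$. If such an $M$ existed for arbitrarily large $h_0$, a further limit would contradict Lemma~\ref{l.liouville}. So the claim holds once $h_0=h_0(n,\Lambda)$ is large enough.
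\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} E.~Barozzi and U.~Massari. Regularity of minimal boundaries with obstacles. \emph{Rend. Sem. Mat. Univ. Padova} 66, 1982.

\bibitem{CMS} O.~Chodosh, C.~Mantoulidis and F.~Schulze. Generic regularity for minimizing hypersurfaces in dimensions 9 and 10. arXiv:2302.02253.

\bibitem{CMSW} O.~Chodosh, C.~Mantoulidis, F.~Schulze and Z.~Wang. Generic regularity for minimizing hypersurfaces in dimension 11. arXiv:2506.12852.

\bibitem{DP} G.~De~Philippis and E.~Paolini. A short proof of the minimality of Simons cone. \emph{Rend. Semin. Mat. Univ. Padova} 121, 2009.

\bibitem{DF} B.~Drinovec~Drnov\v{s}ek and F.~Forstneri\v{c}. Minimal hulls of compact sets in $\R^3$. arXiv:1409.6906.

\bibitem{ES} N.~Edelen and G.~Sz\'ekelyhidi. A Liouville-type theorem for cylindrical cones. arXiv:2301.05967.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger. \emph{Elliptic partial differential equations of second order}. Springer, 2001.

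\bibitem{HS} R.~Hardt and L.~Simon. Area minimizing hypersurfaces with isolated singularities. \emph{J. Reine Angew. Math.} 362, 1985.

\bibitem{HL} F.~R.~Harvey and H.~B.~Lawson. $p$-convexity, $p$-plurisubharmonicity and the Levi problem. arXiv:1111.3895.

\bibitem{Il} T.~Ilmanen. A strong maximum principle for singular minimal hypersurfaces. \emph{Calc. Var. Partial Differential Equations} 4, 1996.

\bibitem{Liu} Z.~Liu. Stability inequalities for Lawson cones. \emph{Ann. Global Anal. Geom.} 56, 2019.

\bibitem{SS} R.~Schoen and L.~Simon. Regularity of stable minimal hypersurfaces. \emph{Comm. Pure Appl. Math.} 34, 1981.

\bibitem{Sim} P.~Simoes. \emph{A class of minimal cones in $\R^n$, $n\ge8$, that minimize area}. Ph.D. thesis, University of California, Berkeley, 1973.

\bibitem{Si} L.~Simon. \emph{Lectures on geometric measure theory}. Australian National University, 1983.

\bibitem{Si08} L.~Simon. A general asymptotic decay lemma for elliptic problems. In \emph{Handbook of geometric analysis, No.~1}. International Press, 2008.

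\bibitem{Si21} L.~Simon. A Liouville-type theorem for stable minimal hypersurfaces. \emph{Ars Inven. Anal.}, 2021.

\bibitem{Sp1} E.~Spadaro. Mean-convex sets and minimal barriers. arXiv:1112.4288.

\bibitem{Sp2} E.~Spadaro. Mean-convex sets and minimal barriers. \emph{Le Matematiche} 75(1):353--375, 2020.

\bibitem{Sz} G.~Sz\'ekelyhidi. Uniqueness of certain cylindrical tangent cones. arXiv:2012.02065.

\bibitem{To} P.~M.~Topping. Sharp diameter estimates via integral geometry. arXiv:2610.34367.

\bibitem{Wh} B.~White. The maximum principle for minimal varieties of arbitrary codimension. \emph{Comm. Anal. Geom.} 18, 2010.

\bibitem{Wi} N.~Wickramasekera. A general regularity theory for stable codimension 1 integral varifolds. \emph{Ann. of Math.} 179, 2014.

\bibitem{Zhu} J.~J.~Zhu. First stability eigenvalue of singular minimal hypersurfaces in spheres. \emph{Calc. Var. Partial Differential Equations} 57, 2018.

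\end{thebibliography}

\end{document}
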